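\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pth}[1]{\left( #1 \right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Refinements of Samuels' Inequality\\ for Sums and Supermodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Samuels' inequality, proved by Ling, is the optimal lower bound on the probability that a sum of independent nonnegative random variables with given means stays below a threshold. Han and Nie refined it using the conditional mean of the sum below the threshold. We go further in two directions. For sums, we prove an inequality that contains theirs and is strictly stronger, unless their bound reduces to Markov's inequality or the sum is constant below the threshold. We then prove a conditional-mean bound for every nondecreasing supermodular function of independent random variables, with lower bounds on the martingale increments in place of the means. It implies that the inequalities of Samuels and Feige hold for all such functions, with the same sharp constants as for sums.
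\end{abstract}

\section{Introduction}

How unlikely can it be that a sum of independent nonnegative random variables stays below a level exceeding its mean? Samuels \cite{Sam66} proposed an exact answer in terms of the individual means, and Ling confirmed it sixty years later. In the statements below, $0\le\mu_1\le\dots\le\mu_n$.

\begin{thm}[\cite{Lin26}]\label{thm:ling}
Let $S=X_1+\dots+X_n$, where the $X_i$ are independent and nonnegative with $\bE X_i=\mu_i$. For all $\delta>0$,
\[
\bP(S<\bE S+\delta)\ge\min_{1\le k\le n}q_k,\qquad q_k:=\prod_{i=k}^n\pth{1-\frac{\mu_i}{\delta+\sum_{j=k}^n\mu_j}}.
\]
\end{thm}

The case of equal means gives Feige's conjecture \cite{Fei06}. For $\delta=1$, that case had been settled shortly before in \cite{FHW26,NW26}, using \cite{VT26}. The optimal bound for identically distributed summands was later found in \cite{CSW26}. For general independent summands, the strongest bound we know of is due to Han and Nie. To state it, associate with an integrable random variable $F$ and a threshold $\lambda\in\bR$ the quantities
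\begin{equation}\label{eq:notation}
p:=\bP(F<\lambda),\quad \delta:=\lambda-\bE F,\quad E:=\bE[F\mid F<\lambda],\quad L:=\lambda-E,\quad G:=\bE F-E.
\end{equation}
We always assume $p>0$, which is automatic if $\delta>0$. Let $K\in[n]$ be the least index with $\sum_{i>K}\mu_i\le G$, and put $r:=G-\sum_{i>K}\mu_i$.

\begin{thm}[\cite{HN26}]\label{thm:HN}
For $F=S$ as in Theorem~\ref{thm:ling} and $\delta>0$,
\[
\bP(S<\lambda)\ge\pth{1-\frac rL}\prod_{i>K}\pth{1-\frac{\mu_i}{L}}.
\]
\end{thm}

Han and Nie showed that this bound is attained for each feasible value of $E$. An improvement must therefore use more information about the sum, or apply to more than sums. We give one result of each kind. The first takes into account the spread of $S$ below the threshold, and allows $\delta$ to have either sign.

\begin{thm}\label{thm:sums}
Let $F=S$ be as in Theorem~\ref{thm:ling}, and let $\lambda\in\bR$. Suppose that $E_*\in[0,E]$ satisfies
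\begin{equation}\label{eq:semivariance}
(E-E_*)\,G\le\bE\big[(E_*-S)_+^2\,\big|\,S<\lambda\big]
\end{equation}
and that $\Lambda:=\lambda-E_*>\mu_n$. Then, for every $k\in[n]$,
\begin{equation}\label{eq:sums}
\bP(S<\lambda)\ge\frac{\delta+\sum_{i>k}\mu_i}{L+\Lambda\big(\prod_{i>k}(1-\mu_i/\Lambda)^{-1}-1\big)}.
\end{equation}
\end{thm}

To compare the two theorems, let $\delta>0$. If $K=n$, Theorem~\ref{thm:HN} is the Markov bound $p\ge\delta/L$. If $K<n$, then $L>\mu_n$, and Theorem~\ref{thm:HN} is the case $E_*=E$, $k=K$ of \eqref{eq:sums}. When moreover $\var(S\mid S<\lambda)>0$, condition \eqref{eq:semivariance} holds for some $E_*<E$. The denominator in \eqref{eq:sums} is then a nonconstant power series in $1/\Lambda$ with positive coefficients, so the new bound is \emph{strictly} larger. For example, take three variables uniform on $\{0,2\}$ and $\lambda=4$, so that $p=1/2$. Theorem~\ref{thm:HN} gives $0.48$, while $E_*=5/4$ gives $28/57>0.491$.

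Our main result removes the additive structure. A real function $f$ on a product of subsets of $\bR$ is \emph{supermodular} if $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$, where the maximum and minimum are taken coordinatewise. Polynomials with nonnegative coefficients on $\bR_+^n$ are nondecreasing and supermodular. So are nondecreasing convex functions of $x_1+\dots+x_n$.

\begin{definition}\label{defn:admissible}
An integrable random variable $F$ is \emph{$\mu$-admissible} if $F=f(X_1,\dots,X_n)$, where the $X_i$ are independent real random variables, $f$ is measurable, nondecreasing and supermodular, and the $n$ increments
\[
\bE[F\mid X_1,\dots,X_i]-\bE[F\mid X_1,\dots,X_{i-1}],\qquad i\in[n],
\]
are almost surely bounded below by $-\mu_1,\dots,-\mu_n$, taken in some order.
\end{definition}

The sum in Theorem~\ref{thm:ling} is $\mu$-admissible, since its increments are $X_i-\mu_i$. Every $\mu$-admissible $F$ satisfies $F\ge\bE F-\sum_i\mu_i$. Hence $G\le\sum_i\mu_i$ and $0\le r\le\mu_K$.

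\begin{thm}\label{thm:super}
Let $F$ be $\mu$-admissible, and let $\lambda\in\bR$. If $L\ge2\mu_n$, then
\[
\bP(F<\lambda)\ge\pth{1-\frac{\mu_K}{L}}^{r/\mu_K}\prod_{i>K}\pth{1-\frac{\mu_i}{L}},
\]
where the first factor is $1$ if $\mu_K=0$.
\end{thm}

For weighted Bernoulli sums and $\delta>0$, this expression appears in Ling's proof of Theorem~\ref{thm:ling}. It equals the Han--Nie bound when $r\in\{0,\mu_K\}$, and is then sharp for every $\delta>0$. For other values of $r$ it is slightly smaller: the ratio is at least $\exp(-\mu_K^2/(2L^2))$, because $-\log(1-x)$ has second derivative at most $4$ on $[0,1/2]$. We do not know whether this loss can be avoided for nonlinear $f$.

Lemma~\ref{lem:general} gives a version of Theorem~\ref{thm:super} for all $L>\mu_n$. That version is strong enough to recover Samuels' bound with no loss and no side condition.

\begin{thm}\label{thm:samuels}
Let $F$ be $\mu$-admissible. For all $\delta>0$,
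\[
\bP(F<\bE F+\delta)\ge\min_{1\le k\le n}\ \prod_{i=k}^n\pth{1-\frac{\mu_i}{\delta+\sum_{j=k}^n\mu_j}}.
\]
\end{thm}

The bound is best possible for every $\mu$ and $\delta$, since sums already attain it. Equal values of $\mu_i$ give a nonlinear form of Feige's inequality.

\begin{corollary}\label{cor:feige}
If $F$ is $(1,\dots,1)$-admissible and $\delta>0$, then
\[
\bP(F<\bE F+\delta)\ge\min\left\{\frac{\delta}{1+\delta},\pth{1-\frac1{n+\delta}}^n\right\}.
\]
In particular, $\bP(F<\bE F+1)>1/e$.
\end{corollary}

For instance, let $F$ count the triangles in the random graph $G(N,q)$, with $N\ge3$ and $q>0$. Revealing an edge lowers the conditional mean of $F$ by at most $(N-2)q$. Therefore $F<\binom N3q^3+(N-2)q$ with probability greater than $1/e$.

Monotonicity alone would not suffice. The maximum $F$ of $n$ independent Bernoulli$(C/n)$ variables has increments at least $-C/n$, but $\bP(F<\bE F+C/n)\to e^{-C}$.

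Both proofs use the cap moves of Han and Nie \cite{HN26}; see also the exposition in \cite{MS26}. Ling and Han--Nie find a move that does not increase $E$ by expanding $\var(S\mid S<\lambda)$ into covariances with the summands. We adapt their argument to prove Theorem~\ref{thm:sums}, but it depends on additivity. The new ingredient for supermodular functions is a dichotomy. Either such a move exists, or the distribution splits into two simpler ones, between which the desired bound has a concavity property.

Section~\ref{sec:2} contains the proofs of Theorems~\ref{thm:sums} and~\ref{thm:super}. Section~\ref{sec:3} derives Theorem~\ref{thm:samuels} and Corollary~\ref{cor:feige}.

\paragraph{AI disclosure.} This note was written by an AI model.

\section{Proofs of Theorem~\ref{thm:sums} and Theorem~\ref{thm:super}}\label{sec:2}

In addition to \eqref{eq:notation}, we track
\[
m:=\bE[(\lambda-F)_+]=Lp.
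\]
We have $\delta=L-G$ and $G\ge0$. The Markov bound takes the form
\begin{equation}\label{eq:markov}
m\ge\delta.
\end{equation}
Primes denote the same quantities after the variables have been modified, with $\lambda$ held fixed. A modification may destroy the ordering of the $\mu_i$, so the lemmas of this section allow unordered vectors $\mu$.

We argue by induction on the total number of atoms of $X_1,\dots,X_n$, and reach general distributions through the following approximation.

\begin{lemma}\label{lem:approx}
Let $F$ be $\mu$-admissible. There are thresholds $\lambda_N\to\lambda$ and $\mu$-admissible functions $F_N$ of finitely supported variables such that $F_N\to F$ in $L^1$ and $\bP(F_N<\lambda_N)\to p$. Consequently, $m$ and all quantities in \eqref{eq:notation} converge. If $F$ is a sum of independent nonnegative variables, then so is $F_N$, with the same means.
\end{lemma}

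\begin{proof}
Take a refining sequence of finite partitions of $\bR$ into intervals that generates the Borel sets. Number the intervals of the $N$-th partition from left to right, and let $X_i^{(N)}$ be the index of the one containing $X_i$. Then $F_N:=\bE[F\mid X_1^{(N)},\dots,X_n^{(N)}]$ converges to $F$ in $L^1$.

At $(k_1,\dots,k_n)$, the value of $F_N$ is $\bE f(Z_{1,k_1},\dots,Z_{n,k_n})$, where the $Z_{i,k}$ are independent and $Z_{i,k}$ has the law of $X_i$ given $X_i^{(N)}=k$. Since $Z_{i,k}$ increases with $k$, this function is nondecreasing and supermodular. By independence, the increments of $F_N$ are conditional expectations of those of $F$, so they obey the same lower bounds. The assertion about sums follows from linearity.

Finally, $\bP(F_N<\lambda')\to\bP(F<\lambda')$ whenever $\bP(F=\lambda')=0$, and $\bP(F<\lambda')\to p$ as $\lambda'\uparrow\lambda$. A diagonal choice completes the proof.
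\end{proof}

\subsection{Cap moves}

In this subsection, all $X_i$ are finitely supported.

\begin{definition}[Cap move \cite{HN26}]
Let $\xi$ be an atom of $X_j$ other than the largest. The \emph{cap move} at $(j,\xi)$ substitutes $\min(X_j,\xi)$ for $X_j$. Its \emph{drop} is $d:=\bE F-\bE F'$.
\end{definition}

A cap move reduces the number of atoms. For nondecreasing $f$, it gives $F'\le F$ and $p'\ge p$. Han and Nie proved the next lemma for sums. To extend it, we use Harris' inequality \cite{Har60,EPW67}: a nondecreasing function and a nonincreasing function of independent real variables have nonpositive covariance.

\begin{lemma}\label{lem:cap}
If $f$ is nondecreasing and supermodular, every cap move satisfies
\[
m\ge m'-dp'=\big(L-(G-G')\big)p'\qquad\text{and}\qquad G'\le G.
\]
\end{lemma}

\begin{proof}
Write $f(x,X_{-j})$ for the value of $F$ when $X_j$ is set to $x$. For an atom $x>\xi$, the difference $D_x:=f(x,X_{-j})-f(\xi,X_{-j})$ is nonnegative, and
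\[
(\lambda-f(\xi,X_{-j}))_+-(\lambda-f(x,X_{-j}))_+\le D_x\indc{f(\xi,X_{-j})<\lambda}.
\]
By supermodularity, $D_x$ is nondecreasing in $X_{-j}$. The indicator is nonincreasing, and its mean is at most $p'$ because $F'\le f(\xi,X_{-j})$. By Harris' inequality, the right-hand side has mean at most $p'\,\bE D_x$. Multiplying by $\bP(X_j=x)$ and summing over $x>\xi$ gives $m'-m\le dp'$.

The stated identity follows from $m'=L'p'$ and $G-G'=L-L'+d$. If $G'>G$, it would give $Lp>Lp'$, which is impossible.
\end{proof}

For sums, the covariance argument of \cite{Lin26,HN26} applies to any test function.

\begin{lemma}\label{lem:cov}
Suppose that $S=\sum_iX_i$ is not constant and that $\psi:\bR\to\bR$ satisfies $\cov(\psi(S),S)\ge0$. Then some cap move has $\bE\psi(S')\le\bE\psi(S)$.
\end{lemma}

\begin{proof}
Choose a nonconstant $X_j$ with $\cov(\psi(S),X_j)\ge0$, and put $w(x):=\bE[\psi(S)\mid X_j=x]$. The cap move at $(j,\xi)$ changes $\bE\psi(S)$ by
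\[
\bP(X_j>\xi)\big(w(\xi)-\bE[w(X_j)\mid X_j>\xi]\big).
\]
Suppose that all these changes are positive. Then $\bE[w(X_j)\mid X_j\ge x]$ is strictly decreasing along the atoms $x$, so $\cov(w(X_j),\indc{X_j\ge x})<0$ for every atom $x$ except the smallest. Up to an additive constant, $X_j$ is a positive combination of these indicators. Thus $\cov(\psi(S),X_j)=\cov(w(X_j),X_j)<0$, contrary to the choice of $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sums}}

Fix $\lambda$, $E_*\ge0$ and $\Lambda=\lambda-E_*$. For a mean vector with $\max_i\mu_i<\Lambda$ and for $0\le g\le\sum_i\mu_i$, let
\[
B_\mu(g):=\min\Big\{\prod_{i=1}^n\pth{1-\frac{z_i}\Lambda}:\ 0\le z_i\le\mu_i,\ \sum_{i=1}^nz_i=g\Big\}.
\]
For $0\le g\le\max_i\mu_i$ this equals $1-g/\Lambda$, and we use the same formula to define $B_\mu(g)$ for $g<0$. The idea is to choose moves that keep the product $p(E-E_*)$ bounded. As $p$ grows, this forces $E$ down.

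\begin{lemma}\label{lem:invariant}
Let $S$ be a sum of independent, nonnegative, finitely supported variables with means $\mu_i<\Lambda$. Suppose that $c\ge0$ satisfies
\begin{equation}\label{eq:invariant}
p(E-E_*)\le c\qquad\text{and}\qquad cG\le\bE[(E_*-S)_+^2].
\end{equation}
Then $m+c\ge\Lambda B_\mu(g)$, where $g:=\sum_i\mu_i-E_*-c=\Lambda-\delta-c$.
\end{lemma}

\begin{proof}
If $g\le\max_i\mu_i$, the claim is \eqref{eq:markov}. This covers constant $S$, for which the first condition in \eqref{eq:invariant} gives $g\le0$. Assume now that $g>\max_i\mu_i$, and induct on the number of atoms.

Put $\bar E:=\min(E,E_*)$ and $\psi(x):=(x-\bar E)\indc{x<\lambda}$. Then
\[
\cov(\psi(S),S)=p\,\var(S\mid S<\lambda)-p(E-\bar E)G.
\]
This is clearly nonnegative if $E\le E_*$. It is also nonnegative if $E>E_*$, since then
\[
p\,\var(S\mid S<\lambda)=\bE[(E-S)^2\indc{S<\lambda}]\ge\bE[(E_*-S)_+^2]\ge cG\ge p(E-E_*)G.
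\]
Lemma~\ref{lem:cov} provides a cap move, in some coordinate $j$, with $p'(E'-\bar E)\le p(E-\bar E)$. For either value of $\bar E$, this implies $p'(E'-E_*)\le c$. The second condition in \eqref{eq:invariant} persists because $G'\le G$ and $S'\le S$.

The move lowers $\mu_j$ by $d\le\mu_j<g$, so $g'=g-d>0$. The inequality $p'(E'-E_*)\le c$ can be rewritten as $\Lambda p'\le m'+c$. Lemma~\ref{lem:cap} and the induction hypothesis now give
\[
m+c\ge m'+c-dp'\ge\pth{1-\frac d\Lambda}(m'+c)\ge\Lambda\pth{1-\frac d\Lambda}B_{\mu'}(g-d)\ge\Lambda B_\mu(g).
\]
For the last step, add $d$ to the $j$-th coordinate of a minimizer $z$ for $B_{\mu'}(g-d)$, and use $(1-d/\Lambda)(1-z_j/\Lambda)\ge1-(z_j+d)/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Write $\sigma_k:=\sum_{i>k}\mu_i$ and $\pi_k:=\prod_{i>k}(1-\mu_i/\Lambda)$. For $\sigma_k\le g\le\sigma_{k-1}$, the vector $(0,\dots,0,g-\sigma_k,\mu_{k+1},\dots,\mu_n)$ majorizes every feasible $z$. As in \cite{HN26}, concavity of $z\mapsto\log(1-z/\Lambda)$ gives
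\[
\Lambda B_\mu(g)=(\Lambda-g+\sigma_k)\pi_k\qquad(\sigma_k\le g\le\sigma_{k-1}).
\]
The slopes $-\pi_k$ are nondecreasing as $g$ increases. So $\Lambda B_\mu$ is convex on $(-\infty,\sigma_0]$, and dominates each of these affine functions there.

For finitely supported variables, apply Lemma~\ref{lem:invariant} with $c=p(E-E_*)$. Condition \eqref{eq:invariant} follows from \eqref{eq:semivariance}, and $m+c=p\Lambda$. Hence
\[
p\Lambda\ge\big(\delta+\sigma_k+p(E-E_*)\big)\pi_k,
\]
which rearranges to \eqref{eq:sums}.

Now consider general variables. If $G=0$, then $p=1$ and $L=\delta$, and \eqref{eq:sums} follows from $1/\pi_k\ge1+\sigma_k/\Lambda$. If $G>0$, take the approximations of Lemma~\ref{lem:approx}, with conditional means $E_N$, and fix $0<\varepsilon<\Lambda-\mu_n$. Since
\[
(E-E_*-\varepsilon)G<\bE[(E_*+\varepsilon-S)_+^2]/p,
\]
the number $\min(E_N,E_*+\varepsilon)$ satisfies the hypotheses on $E_*$ for the $N$-th approximation once $N$ is large. Let $N\to\infty$ and then $\varepsilon\to0$.
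\end{proof}

\subsection{The potential function}

We now construct the bound to be proved for supermodular functions. Write
\[
\ell(x):=-\log(1-x),\qquad \ell_a(v):=\frac{\ell(av)}{a}=\int_0^v\frac{dw}{1-aw},\qquad \ell_0(v):=v.
\]
The variable $u$ below will stand for $1/L$. For $0\le a\le b$ and $u>0$ with $bu<1$, define
\[
\gamma_b(a,u):=\max_{0\le v\le u}\ \frac{1-bv}{1-bu}\,\ell_a(v).
\]

\begin{lemma}\label{lem:gamma}
The function $\gamma=\gamma_b(a,u)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is nondecreasing in each of $a,b,u$, and $\ell_a(u)\le\gamma\le u/(1-bu)$.
\item Fix $b>0$. There are numbers $v_a\in[1/(2b),1/b)$, nondecreasing in $a$, and $0<C_a\le bv_a^2$ such that $\gamma=\ell_a(u)$ for $u\le v_a$ and $\gamma=C_a/(1-bu)$ for $u\ge v_a$.
\item Fix $b>0$. As a function of $u$, the product $(1-bu)\gamma$ is continuously differentiable, nondecreasing and concave. Moreover, $u^2\,\partial_u\gamma\ge\gamma^2$.
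\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $\ell_a(v)$ is nondecreasing in $a$ and at most $v/(1-bv)$. For $v\le u$, the ratio $(1-bv)/(1-bu)$ is nondecreasing in $b$ and $u$. This gives (a).

Let $b>0$ and $h(v):=(1-bv)\ell_a(v)$. This function tends to $0$ at both ends of $(0,1/b)$, and
\[
h''(v)=-\frac{2b}{1-av}+\frac{a(1-bv)}{(1-av)^2}<0.
\]
Let $v_a$ be its maximizer and $C_a:=h(v_a)$. Then $(1-bu)\gamma=h(\min(u,v_a))$, which proves the two formulas in (b) and the first assertion of (c). Furthermore,
\[
(1-av)h'(v)=1-2bv+bv\sum_{j\ge1}\frac{(av)^j}{j(j+1)}.
\]
Hence $v_a\ge1/(2b)$, and $v_a$ is nondecreasing in $a$.

By the Cauchy--Schwarz inequality,
\[
\ell_a(u)^2\le u\int_0^u\frac{dw}{(1-aw)^2}=u^2\ell_a'(u),
\]
so $u^2\partial_u\gamma\ge\gamma^2$ for $u\le v_a$. For $u\ge v_a$, the same inequality is equivalent to $bu^2\ge C_a$. It holds at $u=v_a$, and therefore for all larger $u$.
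\end{proof}

Let $\mu$ be any finite vector of nonnegative numbers, and let $b$ be its largest entry. Starting from $0$, lay down consecutive intervals $[\,\cdot\,,\cdot\,)$ whose lengths are the entries of $\mu$ in decreasing order. Let $a_\mu(s)$ be the length of the interval containing $s$, with $a_\mu(s):=0$ for $s\ge\sum_i\mu_i$. For $bu<1$ and $G\ge0$, set
\[
\rho_\mu(s,u):=\begin{cases}u/(1-su),&0\le s<b,\\ \gamma_b(a_\mu(s),u),&s\ge b,\end{cases}
\qquad
T_\mu(G,u):=\int_0^G\rho_\mu(s,u)\,ds.
\]
Thus $T_\mu(G,u)=\ell(Gu)$ for $G\le b$. By Lemma~\ref{lem:gamma}(a), $\rho_\mu$ is at least $u$ and is nondecreasing in $u$. As a function of $s$, it is increasing on $[0,b)$ and nonincreasing on $[b,\infty)$. All of its jumps, including any jump at $b$, are downward.

Our aim is the inequality $-\log p\le T_\mu(G,1/L)$. The next lemma shows that $T_\mu$ absorbs the cost of a cap move.

\begin{lemma}\label{lem:split}
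Let $\mu'$ arise from $\mu$ by lowering one entry $\mu_j$ by $z\in[0,\mu_j]$. If $bu<1$ and $G'\ge0$, then
\[
T_{\mu'}(G',u)+\ell(zu)\le T_\mu(G'+z,u).
\]
\end{lemma}

\begin{proof}
We suppress the argument $u$. Let $\tilde\mu$ be $\mu'$ with an additional entry $z$, and let $b'$ and $\tilde b$ be the largest entries of $\mu'$ and $\tilde\mu$.

For any $x\ge0$, splitting an entry in two cannot increase the sum of the entries exceeding $x$. Hence $a_{\tilde\mu}\le a_\mu$ and $\tilde b\le b$. Lemma~\ref{lem:gamma}(a) gives $\rho_{\tilde\mu}(s)\le\rho_\mu(s)$ for $s\ge b$, and $\rho_{\tilde\mu}(s)\le u/(1-\tilde bu)\le\rho_\mu(s)$ for $\tilde b\le s<b$. The two functions agree for $s<\tilde b$. So $T_{\tilde\mu}\le T_\mu$, and it is enough to prove
\begin{equation}\label{eq:insert}
T_{\tilde\mu}(G'+z)-T_{\mu'}(G')\ge\ell(zu).
\end{equation}

Suppose first that $z\ge b'$. Then
\[
T_{\tilde\mu}(G'+z)=\ell(zu)+\int_0^{G'}\gamma_z(a_{\mu'}(s))\,ds.
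\]
For $x\le b'$, the integral over $[0,x]$ is at least $x\,\ell_{b'}(u)\ge\ell(xu)=T_{\mu'}(x)$. For $s\ge b'$, the integrand is at least $\rho_{\mu'}(s)$. This proves \eqref{eq:insert}.

Suppose next that $z<b'$. Then $\rho_{\tilde\mu}$ is obtained from $\rho_{\mu'}$ by inserting, at some point $s_0\ge b'$, an interval of length $z$ on which the value is $\gamma_{b'}(z)$. If $G'\ge s_0$, the left-hand side of \eqref{eq:insert} equals $z\gamma_{b'}(z)\ge\ell(zu)$. If $G'\le s_0$, it equals $w(G')$, where $w(x):=\int_x^{x+z}\rho_{\tilde\mu}(s)\,ds$. The derivative $\rho_{\tilde\mu}(x+z)-\rho_{\tilde\mu}(x)$ is nonnegative for $x<b'-z$, nonincreasing for $b'-z\le x<b'$, and nonpositive for $x\ge b'$. So $w$ first rises and then falls, and
\[
w(G')\ge\min\{w(0),w(s_0)\}=\min\{\ell(zu),z\gamma_{b'}(z)\}=\ell(zu).\qedhere
\]
\end{proof}

\subsection{Concavity under mixing}

The quantities $m$, $p$ and $\delta$ are affine in the law of $F$, so we restate the target inequality in these coordinates. Let $\Gamma(u,\cdot)$ be the inverse of the increasing bijection $T_\mu(\cdot,u)$ of $[0,\infty)$. For $m>0$ and $0<p\le1$, put $u:=p/m$, $t:=-\log p$, and
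\[
\Delta_\mu(m,p):=\begin{cases}m,&p\ge1-bu,\\ 1/u-\Gamma(u,t),&p<1-bu.\end{cases}
\]
If $p\ge1-bu>0$, then $\Gamma(u,t)=(1-p)/u$, so the two formulas agree. Since $\delta=1/u-G$, it follows that whenever $bu<1$,
\begin{equation}\label{eq:equiv}
\delta\le\Delta_\mu(m,p)\quad\Longleftrightarrow\quad-\log p\le T_\mu(G,u).
\end{equation}
We need concavity of $\Delta_\mu$ only along segments on which $m$ and $p$ increase while $L=m/p$ decreases.

\begin{lemma}\label{lem:concave}
Let $b>0$. Suppose that $0<m_0\le m_1$, $0<p_0\le p_1\le1$ and $m_0/p_0>m_1/p_1$. Then $\Delta_\mu$ is concave on the segment from $(m_0,p_0)$ to $(m_1,p_1)$.
\end{lemma}

\begin{proof}
Traverse the segment at constant speed, and denote derivatives along it by dots. Put $\alpha:=\dot m/m\ge0$ and $\beta:=\dot p/p$. The quantity $\dot pm-p\dot m$ is a positive constant, so $\beta>\alpha$. Direct differentiation gives
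\begin{equation}\label{eq:dots}
\dot u=(\beta-\alpha)u>0,\qquad \ddot u=-2\alpha\dot u\le0,\qquad \dot t=-\beta,\qquad \ddot t=\beta^2,\qquad \ddot L=\frac{2\beta\dot u}{u^2},
\end{equation}
where $L=1/u$.

Since $p+bu$ increases, the condition $p<1-bu$ defines an initial part of the segment, possibly empty. On the remaining part, $\Delta_\mu=m$ is affine. On the initial part, $\Delta_\mu=L-g$, where $g:=\Gamma(u,t)>b$ is strictly decreasing. Divide this part into finitely many intervals, inside each of which $a:=a_\mu(g)$ is constant and $u$ avoids $v_0$ and all the $v_{\mu_i}$.

Work inside one such interval, using subscripts $u,t$ for partial derivatives. The function
\[
T(G,u):=T_\mu(G,u)=\ell(bu)+\int_b^G\gamma_b(a_\mu(s),u)\,ds
\]
is locally smooth, and affine in $G$ with slope $\gamma:=\gamma_b(a,u)$. Set $\kappa:=b/(1-bu)$. By Lemma~\ref{lem:gamma}(c) and the concavity of $(1-bu)\ell(bu)$, the product $(1-bu)T$ is concave in $u$. Also, $(1-bu)\gamma$ is nondecreasing. Thus
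\[
T_u\ge0,\qquad T_{uu}\le2\kappa T_u,\qquad \partial_u\gamma\ge\kappa\gamma.
\]
Differentiating $T(\Gamma(u,t),u)=t$ and using Lemma~\ref{lem:gamma}(c) again, we find
\begin{gather*}
\Gamma_t=\frac1\gamma>0,\qquad \Gamma_{tt}=0,\qquad \Gamma_{ut}=-\frac{\partial_u\gamma}{\gamma^2}\le-\frac1{u^2},\\
\Gamma_u=-\frac{T_u}{\gamma}\le0,\qquad \gamma\,\Gamma_{uu}=\frac{2\,\partial_u\gamma}{\gamma}\,T_u-T_{uu}\ge0.
\end{gather*}
Together with \eqref{eq:dots}, these give
\[
\ddot g=\Gamma_t\beta^2-2\Gamma_{ut}\beta\dot u+\Gamma_{uu}\dot u^2+\Gamma_u\ddot u\ge\frac{2\beta\dot u}{u^2}=\ddot L.
\]
So $\Delta_\mu$ is concave inside each interval.

It remains to check the junctions, including the one where $p=1-bu$, that is, $g=b$. Near each junction we have $bu<1$, so the formula $\Delta_\mu=L-g$ holds on both sides, and
\[
\dot g=-\frac{\beta+T_u(g,u)\,\dot u}{\rho_\mu(g,u)}.
\]
The numerator is positive and continuous. As $g$ is decreasing, the denominator can only jump upward. Hence $\dot g$ can only jump upward, and the derivative of $\Delta_\mu$ can only jump downward.
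\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}

The following lemma combines cap moves and mixing into one induction.

\begin{lemma}\label{lem:general}
If $F$ is $\mu$-admissible and $L>b=\max_i\mu_i$, then
\[
\bP(F<\lambda)\ge\exp\big(-T_\mu(G,1/L)\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx} and the continuity of $T_\mu$, we may assume that the $X_i$ are finitely supported. We show that
\begin{equation}\label{eq:goal}
\delta\le\Delta_\mu(m,p)
\end{equation}
whenever $p>0$, with no restriction on $L$. By \eqref{eq:equiv}, this suffices. The induction is on the total number of atoms, for all $\mu$ simultaneously.

If $p\ge1-bu$, then \eqref{eq:goal} is \eqref{eq:markov}. This covers constant $F$. Assume therefore that $p<1-bu$. Then $bu<1$ and $F$ is not constant, so $b>0$. Relabel $\mu$ so that $-\mu_i$ bounds the $i$-th increment. Let $X_j$ be the \emph{first} nonconstant variable, let $x^*$ be its largest atom, and define
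\[
J(x):=\bE[(E-F)\indc{F<\lambda}\mid X_j=x].
\]
We have $\bE J(X_j)=0$. By the choice of $j$, the $j$-th increment is $\bE[F\mid X_j]-\bE F$. If the law of $X_j$ is replaced by another law on a subset of its atoms, the earlier increments remain zero, and each later increment takes a subset of its former values. So only the $j$-th increment has to be checked after such a change.

\medskip
\noindent\emph{Case 1: $J(x^*)\le0$.} Since $\bE J(X_j)=0$, some atom $\xi<x^*$ has $J(\xi)\ge0$. Choose the largest one and make the cap move at $(j,\xi)$. Every atom $x>\xi$ has $J(x)\le0\le J(\xi)$, so
\[
p'(E-E')=\bE J(\min(X_j,\xi))\ge0.
\]
Hence $L'\ge L$ and $u'\le u$. By Lemma~\ref{lem:cap}, the number $z:=G-G'=L-L'+d$ lies in $[0,d]$, and $p\ge(1-zu)p'$.

At each remaining atom, the $j$-th increment has increased by $d$, so it is at least $-(\mu_j-d)$. Since it has mean zero, $d\le\mu_j$. Thus $F'$ is $\mu'$-admissible, where $\mu'$ is obtained by lowering $\mu_j$ by $z$. The induction hypothesis, \eqref{eq:equiv} and Lemma~\ref{lem:split} yield
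\[
-\log p\le\ell(zu)+T_{\mu'}(G',u')\le\ell(zu)+T_{\mu'}(G',u)\le T_\mu(G,u),
\]
which is \eqref{eq:goal}.

\medskip
\noindent\emph{Case 2: $J(x^*)>0$.} Let $F_0$ and $F_1$ be $F$ conditioned on $X_j=x^*$ and on $X_j<x^*$, respectively, and index their parameters in the same way. Both involve fewer atoms. Both are $\mu$-admissible: the $j$-th increment of $F_0$ vanishes, and that of $F_1$ has not decreased because $\bE F_1\le\bE F$.

We have $m_0-Lp_0=J(x^*)>0$, so $m_0$ and $p_0$ are positive. Since $\bE J(X_j)=0$, we also have $m_1-Lp_1<0$. Monotonicity of $f$ gives $m_0\le m_1$ and $p_0\le p_1$. Hence $m_0/p_0>L>m_1/p_1$, and Lemma~\ref{lem:concave} applies. With $\theta:=\bP(X_j<x^*)$, the induction hypothesis gives
\[
\delta=(1-\theta)\delta_0+\theta\delta_1\le(1-\theta)\Delta_\mu(m_0,p_0)+\theta\Delta_\mu(m_1,p_1)\le\Delta_\mu(m,p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
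If $b=\mu_n=0$, then $F$ is constant and $p=1$. Otherwise $u=1/L\le1/(2b)$, so $\gamma_b(a,u)=\ell_a(u)$ for all $a\in[0,b]$ by Lemma~\ref{lem:gamma}(b). If $K<n$, then $G\ge b$ and
\[
T_\mu(G,u)=r\,\ell_{\mu_K}(u)+\sum_{i>K}\ell(\mu_iu).
\]
If $K=n$, then $G=r\le b$ and $T_\mu(G,u)=\ell(ru)\le r\,\ell_b(u)$. In both cases, Lemma~\ref{lem:general} gives the stated bound.
\end{proof}

\section{Lemma~\ref{lem:general} implies Theorem~\ref{thm:samuels}}\label{sec:3}

It remains to eliminate the conditional mean from Lemma~\ref{lem:general}. We use the following calculus fact, which also underlies the endpoint argument in \cite{Lin26}.

\begin{lemma}\label{lem:endpoint}
Let $a>0$ and $s\in\bR$, and let $(a_i)$ be a finite, possibly empty, family of numbers that are at least $a$. The function
\[
H_0(u):=\pth{\frac1u-s}\ell_a(u)+\sum_i\ell(a_iu)
\]
has no local maximum on the interval where $u>0$, $au<1$ and all $a_iu<1$.
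\end{lemma}

\begin{proof}
Expanding the logarithms gives
\[
H_0(u)=1+\sum_{j\ge1}\frac{c_j}{j}(au)^j,\qquad c_j:=\frac j{j+1}-\frac sa+\sum_i\pth{\frac{a_i}a}^j.
\]
The sequence $c_j$ is strictly increasing. At a critical point we have $\sum_jc_j(au)^j=0$, so there is a first index $j_0$ with $c_{j_0}\ge0$. At such a point,
\[
u^2H_0''(u)=\sum_{j\ge1}(j-j_0)c_j(au)^j>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samuels}]
Let $\lambda=\bE F+\delta$ and $b=\mu_n$. If $G\le b$, then \eqref{eq:markov} gives $p\ge\delta/(\delta+G)\ge q_n$. So assume that $b<G\le\sum_i\mu_i$. Define
\[
u_k:=\frac1{\delta+\sum_{i\ge k}\mu_i},\qquad H(u):=T_\mu\pth{\frac1u-\delta,\,u}\quad(u_1\le u\le u_n).
\]
Since $1/L\in[u_1,u_n]$ and $L>b$, Lemma~\ref{lem:general} gives $-\log p\le\max H$. Let $u^*$ be the largest maximizer of the continuous function $H$. We show that $H(u^*)=-\log q_k$ for some $k$.

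If $u^*=u_n$, then $H(u^*)=\ell(bu_n)=-\log q_n$. Otherwise $u_k\le u^*<u_{k+1}$ for some $k<n$, and $a:=\mu_k>0$. On $[u_k,u_{k+1}]$,
\begin{equation}\label{eq:H}
H(u)=\ell(bu)+\sum_{k<i<n}\mu_i\,\gamma_b(\mu_i,u)+\pth{\frac1u-\frac1{u_{k+1}}}\gamma_b(a,u).
\end{equation}
Suppose that $u^*\ge v_a$. For $u^*<u<u_{k+1}$, Lemma~\ref{lem:gamma} then gives
\[
H'(u)\ge\frac b{1-bu}-\frac{\gamma_b(a,u)}{u^2}=\frac{bu^2-C_a}{u^2(1-bu)}\ge0.
\]
So $u_{k+1}$ is also a maximizer, contrary to the choice of $u^*$.

Hence $u^*<v_a\le v_{\mu_i}$ for all $i\ge k$. Near $u^*$, each $\gamma_b(\mu_i,u)$ in \eqref{eq:H} equals $\ell_{\mu_i}(u)$, so the right-hand side of \eqref{eq:H} has the form considered in Lemma~\ref{lem:endpoint}. That lemma rules out $u^*>u_k$. Therefore $u^*=u_k$ and
\[
H(u^*)=\sum_{i\ge k}\ell(\mu_iu_k)=-\log q_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:feige}]
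Theorem~\ref{thm:samuels} gives the lower bound $\min_{k\in[n]}(1-1/(k+\delta))^k$. The negative logarithm of the $k$-th term is $H_0(1/(k+\delta))$, where $H_0$ is taken with $a=1$, $s=\delta$ and the empty family. By Lemma~\ref{lem:endpoint}, it is largest at $k=1$ or $k=n$. For $\delta=1$, both $1/2$ and $(n/(n+1))^n$ exceed $1/e$.
\end{proof}

\end{document}
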